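# Nonstandard neutrino interactions that mimic the CP phase and the mass hierarchy at DUNE, T2HK and T2HKK

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain in closed form a continuous near-degeneracy between the Dirac CP phase and matter nonstandard interactions (NSI). It extends across the spectrum of a long-baseline experiment, applies to neutrinos and antineutrinos together, and is not restricted to small NSI. Along it, the CP phase moves by $\sqrt2G_FN_eL\,\epsilon_{ee}/2$, and the effect of $\epsilon_{ee}$ on the leading appearance amplitude is multiplied by $\hat A=A/\delta m^2_{31}$, which is 0.05 at the T2HK peak and 0.26 at the DUNE peak. At large $L/E$ no other choice of NSI gives a higher power of $\hat A$. A single parameter, $\epsilon_{e\tau}\simeq0.4$, multiplies the mass hierarchy signal by the same factor at every energy. These statements are exact consequences of the standard second-order probability. We also prove explicit bounds on the corrections, to all orders in $\theta_{13}$, $\delta m^2_{21}$ and the NSI, in every channel of a $\nu_\mu$ beam. The degeneracy persists at the second oscillation maximum but is lifted by a second baseline.

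## 1 Introduction

Three-neutrino mixing describes oscillation data well, and attention has turned to the CP phase $\delta$ and the mass hierarchy (MH). DUNE, T2HK and T2HKK aim to measure them by comparing $\nu_\mu\to\nu_e$ with $\bar\nu_\mu\to\bar\nu_e$ in the earth. Both measurements assume that the matter potential is that of the standard model (SM).

NSI in propagation [1] relax this assumption. With distance measured in units of the baseline $L$, the Hamiltonian is

$$H=\frac{L}{2E}\,U\,\mathrm{diag}(0,\delta m^2_{21},\delta m^2_{31})\,U^\dagger+V,\tag{1}$$

$$V=a\begin{pmatrix}1+\epsilon_{ee}&\epsilon_{e\mu}e^{i\phi_{e\mu}}&\epsilon_{e\tau}e^{i\phi_{e\tau}}\\ \epsilon_{e\mu}e^{-i\phi_{e\mu}}&0&\epsilon_{\mu\tau}e^{i\phi_{\mu\tau}}\\ \epsilon_{e\tau}e^{-i\phi_{e\tau}}&\epsilon_{\mu\tau}e^{-i\phi_{\mu\tau}}&\epsilon_{\tau\tau}\end{pmatrix}.\tag{2}$$

Here $U$ is the mixing matrix in the standard parametrization, and $a=\sqrt2G_FN_eL=AL/2E$ is the standard matter phase. Probabilities are unchanged under $H\to-H^*$, so antineutrinos are described by Eq. (1) with $E\to-E$.

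Liao, Marfatia and Whisnant [2] showed that degeneracies severely weaken all three experiments when several NSI parameters are free. Three degeneracies enter their analysis.

- The generalized MH degeneracy [3], $H\to-H^*$, is exact. It is discrete, and it maps the SM to $\epsilon_{ee}=-2$.
- A continuous degeneracy between $\delta$ and one off-diagonal parameter [4] holds at a single energy.
- A cancellation at $\epsilon_{e\tau}=\cot\theta_{23}\,\epsilon_{e\mu}$ [2] holds at first order in the NSI, with $\delta$ and the MH unchanged.

They also found V-shaped allowed regions in the $\epsilon_{ee}$–$\epsilon_{e\tau}$ plane numerically. Coloma [5] had seen this correlation and its connection with $\delta$; see also Ref. [6]. Capozzi, Chatterjee and Palazzo [7] later found that $\epsilon_{e\tau}$ alone can erase the MH preference of T2K and NO$\nu$A, an effect examined in a global fit in Ref. [8]. On the analytic side, potentials with two equal eigenvalues are known to allow vacuum-like $\nu_\mu$ oscillations [9, 10, 11]. The role of the matter phase in low-energy measurements of $\delta$ is discussed in Ref. [12].

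In this paper we derive one family of solutions that accounts for the V-shaped regions, their connection with $\delta$, and the fake hierarchy. Unlike the continuous degeneracies above, it is tied neither to one energy nor to first order in the NSI. To our knowledge the family, its suppression factor and the all-orders bounds are new. Section 2 describes the experiments, Section 3 gives the results and their derivations, and Section 4 summarizes them.

## 2 Experiments

### 2.1 Experimental configurations

T2HK uses the Hyper-Kamiokande detector (HK), and T2HKK adds a Korean detector (KD) at one of two off-axis angles. We take a constant density of 2.8 g/cm³ and an electron fraction of 0.5.

| Detector | $L$ (km) | $E_{\rm peak}$ (GeV) | $a$ | $a/2$ in degrees | $\lvert\hat A\rvert$ at $E_{\rm peak}$ |
|---|---|---|---|---|---|
| HK | 295 | 0.6 | 0.160 | 4.6 | 0.053 |
| KD, 2.5° (1.5°) | 1100 | 0.6 (0.8) | 0.595 | 17 | 0.053 (0.070) |
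| DUNE | 1300 | 3.0 | 0.704 | 20 | 0.26 |

For numerical illustrations we use the inputs of Ref. [2]: $s_{13}^2=0.023$, $s_{23}^2=0.43$, $s_{12}^2=0.305$, $\delta m^2_{21}=7.48\times10^{-5}\ {\rm eV}^2$ and $|\delta m^2_{31}|=2.43\times10^{-3}\ {\rm eV}^2$. We perform no simulation. All our numbers are evaluations of the formulas below.

### 2.2 Statistical treatment

The expected count in bin $i$ is

$$N_i=B_i+\sum_\beta\int dE\,R_{i\beta}(E)P_{\mu\beta}(E),$$

where $R_{i\beta}\ge0$ contains the flux, cross section and detector response. The integral covers both signs of $E$. We neglect NSI at production and detection, and hold the backgrounds $B_i$ fixed.

Since $\sqrt{N_i}$ is a weighted $L^2$ norm of $(\sqrt{B_i},\sqrt{P_{\mu\beta}})$, the triangle inequality gives, for any two models,

$$\chi^2\equiv4\sum_i\Big(\sqrt{N_i'}-\sqrt{N_i}\Big)^2\le4\sum_\beta\int dE\;n_\beta\Big(\sqrt{P'_{\mu\beta}}-\sqrt{P_{\mu\beta}}\Big)^2,\tag{3}$$

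with $n_\beta=\sum_iR_{i\beta}$. This $\chi^2$ agrees with the Poisson likelihood ratio statistic at leading order in $N_i'-N_i$. Marginalizing over systematics or further parameters can only lower it. A bound on amplitude differences therefore limits the sensitivity for any energy resolution.

## 3 Sensitivities to NSI parameters and CP violation

### 3.1 Oscillation probabilities

We use the signed quantities

$$\Delta=\frac{\delta m^2_{31}L}{4E},\qquad\hat A=\frac a{2\Delta},\qquad x=2s_{13}s_{23},\qquad y=2\frac{\delta m^2_{21}}{\delta m^2_{31}}s_{12}c_{12}c_{23},$$

and write ${\rm sinc}\,t=\sin t/t$. The appearance probability of Refs. [2, 4, 13] is second order in $s_{13}$, $\delta m^2_{21}$, $\epsilon_{e\mu}$ and $\epsilon_{e\tau}$, and contains $\epsilon_{ee}$ to all orders. It equals $|\mathcal A|^2$, where

$$\mathcal A=(x\Delta+au_3)\,{\rm sinc}(\Delta-b/2)+(y\Delta e^{i\delta}+au_2)\,e^{i\Delta}\,{\rm sinc}(b/2),\tag{4}$$

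$$b=a(1+\epsilon_{ee}),\qquad u_3=s_{23}(s_{23}\hat\epsilon_\mu+c_{23}\hat\epsilon_\tau),\qquad u_2=c_{23}(c_{23}\hat\epsilon_\mu-s_{23}\hat\epsilon_\tau),$$

and $\hat\epsilon_\alpha=\epsilon_{e\alpha}e^{i(\phi_{e\alpha}+\delta)}$. Equation (4) covers both hierarchies and both beam polarities. The generalized MH degeneracy acts on it as

$$(\Delta,y,b,\delta,u_j)\to(-\Delta,-y,-b,180^\circ-\delta,-u_j^*),\qquad\mathcal A\to-\mathcal A^*.\tag{5}$$

We assume that the data follow the SM with phase $\delta$, and use primes for the NSI model. We define

$$S={\rm sinc}(a/2),\quad S'={\rm sinc}(b/2),\quad f=\Delta\,{\rm sinc}(\Delta-a/2),\quad f'=\Delta\,{\rm sinc}(\Delta-b/2),$$

so that $\mathcal A_{\rm SM}=xf+y\Delta Se^{i(\Delta+\delta)}$.

### 3.2 NSI in the appearance channels

#### 3.2.1 A potential that a $\nu_\mu$ beam does not see

We rephase $\nu_e$ so that $U=R_{23}R_{13}\,{\rm diag}(e^{i\delta},1,1)R_{12}$, with real rotations $R_{jk}$. Then $\nu_3$ is real and $V_{e\alpha}=a\hat\epsilon_\alpha$ for $\alpha=\mu,\tau$. Set

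$$\tan\beta=\frac{\tan\theta_{13}}{c_{23}}\simeq0.20,\qquad s_\mu=c_{13}s_{23},\qquad c_\mu=\sqrt{1-s_\mu^2},$$

and define the states

$$w=c_\beta\nu_e-s_\beta\nu_\tau,\qquad v=s_\beta\nu_e+c_\beta\nu_\tau,\qquad n=c_\mu\nu_\mu-s_\mu v.\tag{6}$$

Then $\nu_3=s_\mu\nu_\mu+c_\mu v$, and $(w,n,\nu_3)$ is an orthonormal basis. Let $W=|w\rangle\langle w|$ and $\Pi=1-W$.

For $\delta m^2_{21}=0$, a potential proportional to $W$ leaves every $P_{\mu\beta}$ exactly at its vacuum value, for any strength and density profile. The reason is that $w$ is orthogonal to both $\nu_\mu$ and $\nu_3$. The beam stays in the plane spanned by these two states, where $W$ vanishes. This is a special case of the two-flavor reduction of Refs. [10, 11].

No other potential has this property, up to a multiple of the identity, if the density is constant and the eigenvalues of $V$ differ by less than $2\pi$. To see this, suppose that $P_{\mu\mu}$ takes its vacuum value on an energy interval. By analyticity it does so for all $\Delta$. At $\Delta=0$ this makes $\nu_\mu$ an eigenvector of $e^{-iV}$, and hence of $V$. We shift its eigenvalue to zero. If $p_j$ are the other two eigenvectors and $\lambda_j$ their eigenvalues, first-order perturbation theory in $\Delta$ gives

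$$1-P_{\mu\mu}=4\Delta^2s_\mu^2c_\mu^2\sum_j|\langle p_j|v\rangle|^2\,{\rm sinc}^2(\lambda_j/2)+O(\Delta^3).$$

The vacuum value requires the sum to be 1. Thus $\lambda_j=0$ whenever $\langle p_j|v\rangle\ne0$. It follows that $Vv=0$, so $V\propto W$.

When $\delta m^2_{21}$ is restored, this potential shifts the CP phase. In Eq. (4) it corresponds to $au_2=-au_3=xb/2$. Using $\sin(\Delta-b/2)+e^{i\Delta}\sin(b/2)=e^{ib/2}\sin\Delta$, we obtain

$$P'_{\mu e}=\left|x\sin\Delta+y\Delta S'e^{i(\Delta+\delta'-b/2)}\right|^2.\tag{7}$$

This is the vacuum probability with $\delta\to\delta'-b/2$ and $y\to yS'$, at every energy.

In particular, a CP-conserving model with $\delta'=0$ and real NSI gives a neutrino–antineutrino difference with precisely the energy dependence of genuine CP violation. The apparent value of $\sin\delta$ is $-\sin^2(b/2)/(b/2)$, whose magnitude reaches 0.72 at $|b|=2.33$.

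#### 3.2.2 Three nonzero NSI parameters

We now reproduce the SM in matter instead of in vacuum. For any $\epsilon_{ee}$ with $|b|<2\pi$, choose

$$\delta'=\delta+\xi,\qquad\xi\equiv\tfrac12a\,\epsilon_{ee},$$

$$\hat\epsilon_\mu=s_{13}s_{23}\,e^{i\xi}\Big(1-\frac S{S'}\Big),\qquad\hat\epsilon_\tau=\frac{s_{13}}{c_{23}}\big(e^{i\xi}-1-\epsilon_{ee}\big)-\tan\theta_{23}\,\hat\epsilon_\mu,\tag{8}$$

where $\hat\epsilon_\alpha$ is defined with $\delta'$. None of these parameters depends on energy. Our main result is that, for every $\Delta$,

$$\boxed{\,e^{-i\xi}\mathcal A'=\mathcal A_{\rm SM}+\hat A\,x(f'-f)+y\Delta(S'-S)\,e^{i(\Delta+\delta)}\,}\tag{9}$$

If only $\epsilon_{ee}$ is turned on, $\mathcal A'$ is given by the same right-hand side without the factor $\hat A$. Equation (8) thus multiplies the leading effect of $\epsilon_{ee}$ by $\hat A$, to all orders in $\epsilon_{ee}$, while it moves the CP phase by $\xi$.

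To derive Eq. (9), we first note that Eq. (8) gives

$$au_3=\frac x2\big(ae^{i\xi}-b\big),\qquad au_2S'=xe^{-ia/2}\sin\xi.\tag{10}$$

The first relation is immediate. The second follows from $u_2+u_3=\hat\epsilon_\mu$ and

$$bS'=2\sin(a/2+\xi)=aSe^{i\xi}+2e^{-ia/2}\sin\xi.$$

Let $Y=\Delta-a/2$, so that $\Delta-b/2=Y-\xi$. Inserting Eq. (10) in Eq. (4) yields

$$\mathcal A'=x\sin(Y-\xi)+xe^{iY}\sin\xi+e^{i\xi}\Big[\frac{xa}2\,{\rm sinc}(Y-\xi)+y\Delta S'e^{i(\Delta+\delta)}\Big].$$

The first two terms add up to $xe^{i\xi}\sin Y$. The SM amplitude is the case $\xi=0$. Subtracting it from $e^{-i\xi}\mathcal A'$ and using $a/2=\hat A\Delta$ gives Eq. (9).

The derivative of ${\rm sinc}\,t$ is $-j_1(t)$, and $|j_1(t)|\le\min(0.44,|t|/3)$. Hence, at all energies,

$$\Big|\sqrt{P'_{\mu e}}-\sqrt{P_{\mu e}}\Big|\le0.22\,xa|\xi|+\tfrac16|y\Delta|\,|\xi|\,(a+|\xi|).\tag{11}$$

With Eq. (3), this bounds the marginalized appearance $\chi^2$ both for $\epsilon_{ee}$ and for $\delta'-\delta$. At fixed $\epsilon_{ee}$ the first term scales as $a^2$, so it is 19 times larger at DUNE than at T2HK. This helps explain why DUNE constrains the size of the NSI best [2].

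Along Eq. (8), $\epsilon_{e\tau}\simeq0.2\,|\epsilon_{ee}|$ and $\epsilon_{e\mu}$ is small. We identify this family and its image under Eq. (5) with the two V-shaped regions of Ref. [2], whose vertices lie at $\epsilon_{ee}=0$ and $-2$. The family also comes close to the two degenerate points found numerically for DUNE in Ref. [5], if we take $\phi_{e\tau}=-\phi_{\tau e}$:

| $\epsilon_{ee}$ | $\hat\epsilon_\tau$ in Ref. [5] | $\hat\epsilon_\tau$ from Eq. (8) |
|---|---|---|
| $-2$ | $0.45\,e^{-i20^\circ}$ | $0.38\,e^{-i20^\circ}$ |
| $+1$ | $0.25\,e^{i170^\circ}$ | $0.22\,e^{i161^\circ}$ |

One power of $\hat A$ is the most that can be gained at large $\Delta$. To show this, consider the leading amplitude, $y=0$, with arbitrary $u_2$ and $u_3$. Then

$$\mathcal A'=x\sin(Y-\xi)+au_2S'e^{i\Delta}+\Big(au_3+\frac{xb}2\Big)\frac{\sin(Y-\xi)}\Delta+O(\Delta^{-2}).$$

For $P'_{\mu e}-P_{\mu e}$ to vanish as $\Delta\to\infty$, the nondecaying coefficients of $e^{2i\Delta}$ in the two probabilities must agree. This fixes $au_2S'$ to its value in Eq. (10). The next order is

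$$\Delta\,(P'_{\mu e}-P_{\mu e})=2x\sin Y\Big[C\sin(Y-\xi)-\frac{xa}2\sin Y\Big]+O(\Delta^{-1}),\tag{12}$$

where $C={\rm Re}[e^{-i\xi}(au_3+xb/2)]$.

For every real $C$, the bracket is a sinusoid of amplitude at least $(xa/2)|\sin\xi|$. So the $1/\Delta$ term cannot be removed unless $\sin\xi=0$. Our choice $C=xa/2$ gives the amplitude $xa|\sin(\xi/2)|$, which is within a factor $1/|\cos(\xi/2)|$ of the minimum.

#### 3.2.3 Dependence of the sensitivity on $\delta$

The phase shift in Eq. (8) is 4.6°, 17° and 20° per unit of $\epsilon_{ee}$ at HK, KD and DUNE. At large $\Delta$ this shift is forced. For arbitrary NSI, Eq. (4) gives

$$P'_{\mu e}=(y\Delta S')^2+c\,\Delta+xyS'\Delta\,\sin(2\Delta+\delta'-b/2)+O(1),\tag{13}$$

where $c$ is a constant. The only oscillation that grows with $\Delta$ is independent of $\epsilon_{e\mu}$ and $\epsilon_{e\tau}$, and its phase is $\delta'-b/2$. Matching it to the SM requires $\delta'-\delta=\xi$. Consequently, the higher maxima can expose a fake CP phase produced by off-diagonal NSI alone, but their leading oscillation does not separate $\delta'$ from $\epsilon_{ee}$.

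To quantify this, we compare the residual in Eq. (9) with the change of $\mathcal A_{\rm SM}$ under $\delta\to\delta+\xi$. For small $\xi$ the ratio of their moduli is at most

$$\varrho=\frac{xa\,|j_1(Y)|}{2|y\Delta|S}+\frac{j_1(a/2)}S.\tag{14}$$

Taking the larger of the neutrino and antineutrino values, $\varrho=0.22$ at the first maximum of HK. At the second maximum, $\varrho=0.16$ for KD and 0.19 for DUNE.

At the first maximum of DUNE, $\varrho\simeq1$, and Eq. (8) alone does not hide the phase shift. There one can also use the single-energy freedom of Ref. [4]. For $|\xi|<\pi/2$, the parameters $u_3$ and $u_2$ independently adjust the coefficients of ${\rm sinc}(Y-\xi)$ and $e^{iY}$. We may therefore replace $\hat Ax(f'-f)$ by

$$\frac{xa}2\Big[\frac{1-4\xi^2/\pi^2}{\cos\xi}\,{\rm sinc}(Y-\xi)-{\rm sinc}\,Y+\frac{4i\xi}{\pi^2}e^{iY}\Big].$$

This vanishes at $Y=\pm\pi/2$, the first maxima in matter for the two polarities. The cost is a term of size $2xa|\xi|/\pi^2$ that does not decrease with $\Delta$.

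A second baseline lifts the degeneracy, because $b\propto L$. The same $\epsilon_{ee}$ requires phase shifts at KD and HK that differ by $12.5^\circ\epsilon_{ee}$, so no member of the family with $\epsilon_{ee}\ne0$ matches both. This is an analytic reason for the better CP performance of T2HKK found in Ref. [2].

#### 3.2.4 Sensitivity to the mass hierarchy

The wrong hierarchy can be made to resemble the true one without any diagonal NSI. For either true hierarchy, take the opposite one with $\epsilon_{ee}=\epsilon_{e\mu}=0$ and

$$\epsilon_{e\tau}=\frac{2s_{13}}{c_{23}}\cos\frac a2,\qquad\phi_{e\tau}=\delta-\frac a2,\qquad\tilde\delta=180^\circ-\delta+a.\tag{15}$$

At every energy and for both polarities, its appearance probability is

$$\tilde P_{\mu e}=\big|\mathcal A_{\rm SM}+\hat A\,x(\bar f-f)\big|^2,\qquad\bar f=\Delta\,{\rm sinc}(\Delta+a/2).\tag{16}$$

Without NSI, the wrong hierarchy with phase $180^\circ-\delta$ gives Eq. (16) with $\hat A$ replaced by 1. The usual hierarchy signal in the amplitude is therefore multiplied by $\hat A$. Its square, which bounds the integrand of Eq. (3), is reduced by a factor of about 360 at the T2HK peak and 14 at the DUNE peak.

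To derive this, set $\epsilon_{ee}=-2$ in Eq. (8). Then $\xi=-a$, $S'=S$ and $f'=\bar f$, so the last term in Eq. (9) vanishes. Also $\hat\epsilon_\mu=0$ and $\hat\epsilon_\tau=(s_{13}/c_{23})(1+e^{-ia})$. Applying Eq. (5) reverses the hierarchy, returns $\epsilon_{ee}$ to zero and gives Eq. (15). Since Eq. (4) contains $\theta_{12}$ only through $\sin2\theta_{12}$, the solar angle may stay in the first octant.

Equation (15) gives $\epsilon_{e\tau}=0.40$ at T2HK and 0.38 at DUNE. For $\delta=1.5\pi$ at the NO$\nu$A baseline it gives $\epsilon_{e\tau}=0.39$ and $\phi_{e\tau}=1.43\pi$. The inverted-hierarchy best fit to T2K and NO$\nu$A data in Ref. [7] was 0.39 and $1.30\pi$.

That effect was regarded as unrelated to the generalized MH degeneracy. We see that Eq. (15) lies on the family passing through the generalized MH partner of the SM. Excluding $\epsilon_{ee}\simeq-2$ removes only part of that family.

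### 3.3 The disappearance channels and higher orders

Because $\epsilon_{ee}$ can be large, we must check that the degeneracy survives the terms omitted from Eq. (4) and is not exposed by $P_{\mu\mu}$. We now make no expansion.

Let $\tan\gamma=s_{13}\tan\theta_{23}$. From Eq. (6),

$$\langle w|\nu_2\rangle=e^{i\delta}s_{12}c_\gamma+c_{12}s_\gamma,\qquad\langle n|\nu_2\rangle=c_{12}c_\gamma-e^{i\delta}s_{12}s_\gamma.$$

After subtracting a multiple of the identity, Eq. (1) becomes

$$H=2\Delta|\nu_3\rangle\langle\nu_3|+\sigma\big(z|w\rangle\langle n|+z^*|n\rangle\langle w|-\kappa W\big)+V,\tag{17}$$

where $\sigma=\delta m^2_{21}L/2E$ and

$$z(\delta)=\tfrac12\big[\sin2\theta_{12}(\cos2\gamma\cos\delta+i\sin\delta)+\cos2\theta_{12}\sin2\gamma\big],$$

$$\kappa(\delta)=\cos2\theta_{12}\cos2\gamma-\sin2\theta_{12}\sin2\gamma\cos\delta.$$

Note that $|z|\le1/2$. In this subsection $\Delta$ is defined with $\delta m^2_{\mu\mu}=\delta m^2_{31}-\delta m^2_{21}|\langle n|\nu_2\rangle|^2$, the splitting measured in $\nu_\mu$ disappearance [14].

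The SM potential has

$$\Pi V\Pi=as_\beta^2|v\rangle\langle v|,\quad V_{ww}=ac_\beta^2,\quad V_{w3}=as_\beta c_\beta c_\mu,\quad V_{wn}=-as_\beta c_\beta s_\mu.$$

Take any $\xi$ with $|a/2+\xi|<\pi$, and let $S'={\rm sinc}(a/2+\xi)$. We define the NSI model by

$$\Pi V'\Pi=\Pi V\Pi,\quad V'_{ww}=V_{ww}+2\xi,\quad V'_{w3}=e^{i\xi}V_{w3},\quad V'_{wn}=e^{i\xi}\frac S{S'}V_{wn}.\tag{18}$$

It has $\epsilon_{ee}+\epsilon_{\tau\tau}=2\xi/a$ and reduces to Eq. (8) at first order in $s_{13}$. The three angles, $\delta m^2_{21}$ and $\delta m^2_{\mu\mu}$ are the same in both models. We write $z'=z(\delta')$ and $\kappa'=\kappa(\delta')$. The bounds below hold for any $\delta'$. The natural choice is $\arg z'=\arg z+\xi$, which gives $\delta'=\delta+\xi+O(s_{13})$.

Define

$$G=\tfrac12|\sigma|+as_\beta c_\beta\max(1,S/S'),\qquad k=|\sigma(\kappa'-\kappa)|,$$

$$m=|\sigma|\,|z'e^{-i\xi}-z|+as_\beta c_\beta s_\mu|S/S'-1|,\qquad\eta=\tfrac12|\xi|G+m.$$

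Let $\Psi$ and $\Psi'$ be the states at the detector for an initial $\nu_\mu$. Then, at every energy and for both polarities,

$$\big|\langle w|\Psi'-\Psi\rangle+ie^{-i(\Delta+a/2)}\mathcal R\big|\le r_1\equiv\eta\big(as_\beta^2+\tfrac12|\sigma\kappa'|+\tfrac12G^2\big)+\tfrac12kG,\tag{19}$$

$$\|\Pi(\Psi'-\Psi)\|\le r_2\equiv\eta G+\tfrac16kG^2,\tag{20}$$

where

$$\mathcal R=as_\beta c_\beta s_\mu c_\mu\big[{\rm sinc}(Y-\xi)-{\rm sinc}\,Y\big]+\sigma c_\mu\big(z'e^{-i\xi}S'-zS\big)e^{i\Delta}.\tag{21}$$

At leading order $\mathcal R$ is the residual in Eq. (9). The bounds $r_1$ and $r_2$ are of at least second order in $(s_{13},\sigma)$, and they vanish linearly with $\xi$ and $\delta'-\delta$. Since $\nu_\mu$ is orthogonal to $w$ and $\nu_e=c_\beta w+s_\beta v$, it follows that

$$\Big|\sqrt{P'_{\mu\mu}}-\sqrt{P_{\mu\mu}}\Big|\le r_2,\qquad\Big|\sqrt{P'_{\mu e}}-\sqrt{P_{\mu e}}\Big|\le c_\beta(|\mathcal R|+r_1)+s_\beta r_2.\tag{22}$$

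The bound for $\nu_\tau$ is the second one with $c_\beta\leftrightarrow s_\beta$.

To prove Eqs. (19) and (20), we first remove the large term $2\xi W$ exactly. For position $0\le t\le1$, set

$$\tilde\Psi(t)=e^{2i\xi(t-1)W}\Psi'(t).$$

Since $W\nu_\mu=0$, this state starts as $\nu_\mu$, and it ends as $\Psi'(1)$. Write $h^\dagger=\langle w|H\Pi$ and $h'^\dagger=e^{-i\xi}\langle w|H'\Pi$. Both rows have norm at most $G$, and $\|h'-h\|\le m$.

The Hamiltonian $\tilde H(t)$ of $\tilde\Psi$ has the same $\Pi$ block as $H$. Its $ww$ entry is $ac_\beta^2-\sigma\kappa'$, and its off-diagonal row is $e^{i\xi(2t-1)}h'^\dagger$. Thus $\tilde H-H$ consists of a $ww$ entry of modulus $k$, the row

$$q^\dagger(t)=e^{i\xi(2t-1)}h'^\dagger-h^\dagger,$$

and its adjoint. The row satisfies

$$\|q\|\le D(t)\equiv|\xi||2t-1|G+m,\qquad\int_0^1D\,dt=\eta,\qquad\int_0^1(1-t)D\,dt=\frac\eta2.$$

If $T(t)$ is the evolution operator of $\tilde H$ from $t$ to 1, we have exactly

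$$\Psi'(1)-\Psi(1)=-i\int_0^1dt\;T(t)\,[\tilde H(t)-H]\,\Psi(t).\tag{23}$$

Let $\Psi_0(t)=c_\mu n+s_\mu e^{-2i\Delta t}\nu_3$. Integrating the $w$ and $\Pi$ components of the Schrödinger equation, with all states of unit norm, gives

$$|\Psi_w(t)|\le Gt,\qquad\|\Pi\Psi(t)-\Psi_0(t)\|\le as_\beta^2t+\tfrac12G^2t^2.$$

In the same way, $\|T_{w\Pi}\|$ and $\|T_{\Pi w}\|$ are at most $G(1-t)$, and

$$|T_{ww}-e^{-ia(1-t)}|\le(as_\beta^2+|\sigma\kappa'|)(1-t)+\tfrac12G^2(1-t)^2.$$

The $\Pi$ component of the integrand in Eq. (23) is then bounded by

$$G(1-t)(D+kGt)+DGt=GD+kG^2t(1-t),$$

which integrates to $r_2$.

The $w$ component of the integrand differs from $e^{-ia(1-t)}q^\dagger\Psi_0$ by at most

$$D\Big[as_\beta^2+|\sigma\kappa'|(1-t)+\tfrac12G^2(1-t)^2+\tfrac12G^2t^2+G^2t(1-t)\Big]+kGt.$$

The three $G^2$ terms sum to $G^2/2$, so this integrates to $r_1$. Finally,

$$\int_0^1dt\;e^{-ia(1-t)}q^\dagger\Psi_0=e^{-i(\Delta+a/2)}\mathcal R,$$

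where the $V_{wn}$ terms cancel because of the factor $S/S'$ in Eq. (18). This completes the proof.

The proof also covers the opposite hierarchy. A model with reversed $\delta m^2_{\mu\mu}$, phase $\tilde\delta$ and potential $-V'^*$ is equivalent, under $H\to-H^*$, to Eq. (17) with potential $V'$, $z'=-z(\tilde\delta)^*$ and $\kappa'=-\kappa(\tilde\delta)$. For $\xi=-a$ this gives the all-orders version of Eq. (15), with $\epsilon_{ee}=-\epsilon_{\tau\tau}=O(s_{13}^2)$. The second term of Eq. (21) then retains a hierarchy signal of order $s_{13}\sigma$. This signal is present in vacuum too, and Eq. (16) does not include it.

As an example, take HK with the normal hierarchy, $\delta=0$, $\Delta=\pm\pi/2$ and $\xi=20^\circ$. Then $\epsilon_{ee}+\epsilon_{\tau\tau}=4.4$ and $\delta'=21.5^\circ$, and we find

$$|\mathcal R|\le0.0026,\qquad r_1\le0.0004,\qquad r_2\le0.0013.$$

The exact $\sqrt{P_{\mu e}}$ therefore changes by at most 0.0032. At leading order, the shift in $\delta$ alone changes the amplitude by 0.013, and $\epsilon_{ee}=4.4$ alone changes it by 0.04–0.05.

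At DUNE, for the same $\delta$ and $\Delta$ and small $\xi$, Eq. (22) bounds the appearance change by $0.04|\xi|$, compared with $(0.11\text{–}0.14)|\xi|$ for $\epsilon_{ee}$ alone. The disappearance bound there is $0.02|\xi|$.

## 4 Summary

We constructed a family of NSI models that stays close to the SM across the spectrum of a single-baseline $\nu_\mu$ experiment. It is built on the projector onto the state orthogonal to $\nu_\mu$ and $\nu_3$, which the beam does not see at any strength when $\delta m^2_{21}=0$.

Along the family, the CP phase shifts by $a\epsilon_{ee}/2$ and the leading effect of $\epsilon_{ee}$ is multiplied by $\hat A$. At large $L/E$ the shift is forced and the power of $\hat A$ is optimal. The same family multiplies the hierarchy signal by $\hat A$ using only $\epsilon_{e\tau}$. Equations (19)–(22) control all higher orders, including the disappearance channel.

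The degeneracy is approximate, so sufficient statistics can resolve it. Our bounds assume constant density and concern the $\nu_\mu$ component of the beam. We have not included constraints from the intrinsic $\nu_e$ component or from solar, atmospheric and scattering data, which can limit the range of $\xi$. Among $\nu_\mu$ appearance measurements, a second baseline, as in T2HKK, directly separates the CP phase from the matter phase.
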